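\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Master Stability Equations for Group Synchrony in Large Random Networks of Chaotic Optoelectronic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when group synchrony is stable in large, sparse, randomly wired networks of delay-coupled oscillators. The number of groups and the pattern of connections between and within them are arbitrary, so that no master stability function is available in general. We prove that a closed set of two-time equations, whose size is independent of the number of nodes, gives the best exponential bound on transverse perturbations that is uniform in network size. For optoelectronic oscillators with one-way links, stability for all delays and all synchronous states reduces to an explicit necessary and sufficient condition. It shows that the chaotic two-group motion observed with four nodes is transversally stable in arbitrarily large networks with 30 inputs per node.
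\end{abstract}

\maketitle

Whether a network of oscillators stays synchronized depends on both its nodes and its wiring. For identical nodes, the \emph{master stability function} (MSF) of Pecora and Carroll separates the two, and replaces the variational equation of the network by one the size of a single node \cite{PC}.

Networks of unlike nodes can show \emph{group synchrony}, in which each group follows its own trajectory. Sorrentino and Ott found an MSF for two groups coupled only to each other \cite{SO}, and Dahms \emph{et al.} did so for rings of delay-coupled groups and for commuting coupling matrices \cite{Dahms}. Williams \emph{et al.} observed chaotic group synchrony in four optoelectronic oscillators \cite{Williams}. They showed that their stability diagram also covers bipartite networks in which one coupling block has identical rows, and named larger networks as an open challenge.

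General networks are now treated by splitting the variational equation into blocks, using symmetries \cite{Pecora14} or simultaneous block diagonalization and triangularization \cite{ZM,Brady}. For random wiring, however, Panahi \emph{et al.} found numerically that the transverse problem remains a single block, and they called for other tools \cite{Panahi}. The reductions proposed for noncommuting couplings are approximate \cite{delGenio}, or exact only when the matrices can be triangularized together \cite{Barioni}.

In this Letter, we give an exact reduction for large random networks that needs no symmetry or commutation. It allows any number of groups, one-way and two-way links, intra-group coupling and chaotic motion. We then apply it to the oscillators of Ref.~\cite{Williams}. The work is analytical, and the proofs are in the supplemental material.

The networks are built from a fixed template with $M$ nodes, which may have parallel links and loops. We write $\ell\to m$ if link $\ell$ ends at node $m$, and $o(\ell)$ for its origin. Links come in pairs $\ell\ne\bar\ell$ of opposite direction. In a one-way connection, one link of the pair has weight zero.

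Each template node is replaced by a group of $n$ oscillators. For each pair of links we draw an independent, uniformly random permutation $\sigma_\ell=\sigma_{\bar\ell}^{-1}$ of $\{1,\dots,n\}$. Through $\ell\to m$, oscillator $i$ of group $m$ receives the signal of oscillator $\sigma_\ell(i)$ of group $o(\ell)$. The result is a random lift of the template \cite{AL}, in which the number of links per node stays fixed as $n$ grows. ``With high probability'' will mean with probability tending to one as $n\to\infty$.

The optoelectronic nodes obey \cite{Murphy,Williams}
\begin{align}
\dot{\mathbf u}_i^{(m)}&=\mathbf E\mathbf u_i^{(m)}-\mathbf F\beta_m\cos^2[x_i^{(m)}(t-\tau)+\phi_0],\label{model1}\\
x_i^{(m)}&=\mathbf G\Big[\alpha_m\mathbf u_i^{(m)}+\sum_{\ell\to m}w_\ell\,\mathbf u_{\sigma_\ell(i)}^{(o(\ell))}\Big],\label{model2}
\end{align}
with gains $\beta_m>0$, self-feedback weights $\alpha_m\ge0$ and link weights $w_\ell\ge0$. The bandpass filter has
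$\mathbf E=\big(\begin{smallmatrix}-\omega_H-\omega_L&-\omega_L\\ \omega_H&0\end{smallmatrix}\big)$,
$\mathbf F=(\omega_L,0)^T$ and $\mathbf G=(1,0)$, with $0<\omega_H<\omega_L$. Its peak gain is $h=\omega_L/(\omega_L+\omega_H)$, which is $25/26$ in the experiment.

Dropping the index $i$ gives the group-synchronous solutions $\mathbf u_s^{(m)}$, $x_s^{(m)}$. They exist for every wiring and depend only on the total weight that a node receives from each group, self-feedback included. If several template nodes share a trajectory, their copies merge into one larger group, so group sizes may differ. The only further transverse modes are then those of the template itself.

Small deviations $\xi_i^{(m)}\in\mathbb R^q$ from such a solution satisfy
\begin{align}
\dot\xi_i^{(m)}(t)={}&L_m(t)\xi_i^{(m)}(t)+L'_m(t)\xi_i^{(m)}(t-\tau_m)\nonumber\\
&+\sum_{\ell\to m}B_\ell(t)\,\xi_{\sigma_\ell(i)}^{(o(\ell))}(t-\tau_\ell).\label{var}
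\end{align}
For Eqs.~\eqref{model1} and \eqref{model2}, all delays equal $\tau$, $L_m=\mathbf E$, $L'_m=\alpha_ma_m\mathbf{FG}$ and $B_\ell=w_\ell a_m\mathbf{FG}$, where
\begin{equation}
a_m(t)=\beta_m\sin[2x_s^{(m)}(t-\tau)+2\phi_0].\label{slope}
\end{equation}
Our main result holds for Eq.~\eqref{var} in general, with any delays in $[0,\tau]$, including zero. We assume only that the coefficients are bounded continuous functions of the synchronous orbit, and that the orbit is drawn from an ergodic invariant measure. We call this measure the synchronous state. It may describe a fixed point, a cycle or a chaotic attractor.

A perturbation is transverse if $\sum_i\xi_i^{(m)}=0$ for every $m$. Its size is its Euclidean norm over the network, maximized over the last interval of length $\tau$. Let $\Phi_n(t,s)$ propagate transverse perturbations from time $s$ to time $t$. The largest transverse Lyapunov exponent is $\lambda_n=\lim_{t\to\infty}t^{-1}\ln\|\Phi_n(t,0)\|$.

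We now replace Eq.~\eqref{var} by equations on the template. Let $g_m(t,s)$ be the impulse response of a node of group $m$ with all $B_\ell$ set to zero. Let $(b_\ell\xi)(t)=B_\ell(t)\xi(t-\tau_\ell)$, and let $Q$ multiply a function by the indicator of $[0,2\tau]$. To each link we assign two $q\times q$ kernels, a causal response $R_\ell(t,s)$ and a covariance $C_\ell(t,t')$. With $m=o(\ell)$, the \emph{master stability equations} are
\begin{align}
R_\ell&=g_m+g_m\sum_{\ell'\to m,\ \ell'\ne\bar\ell}b_{\ell'}R_{\ell'}b_{\bar\ell'}\,R_\ell,\label{MR}\\
C_\ell&=R_\ell\Big[Q+\sum_{\ell'\to m,\ \ell'\ne\bar\ell}b_{\ell'}C_{\ell'}b_{\ell'}^\dagger\Big]R_\ell^\dagger .\label{MC}
\end{align}
Products are compositions of operators on functions of $t\ge0$, and $\dagger$ is the adjoint. These Volterra equations can be integrated forward in time. Node kernels $R_m$ and $C_m$ are defined by the same equations, with $R_m,C_m$ in place of $R_\ell,C_\ell$ and with the restriction $\ell'\ne\bar\ell$ removed. We set
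\begin{equation}
S(t)=\sum_m\operatorname{tr}C_m(t,t),\quad
\Lambda=\limsup_{t\to\infty}\frac{\ln S(t)}{2t}.\label{Lambda}
\end{equation}

\textbf{Theorem.} \emph{The exponent $\Lambda$ has the same value for almost every synchronous orbit.}

\emph{(a) Let $\mu>\Lambda$. With high probability, the wiring is such that almost every orbit satisfies}
\begin{equation}
\|\Phi_n(t,0)\|\le A\,e^{\mu t}\quad\text{for all }t\ge0.\label{upper}
\end{equation}
\emph{The prefactor $A$ depends on $\mu$ and the orbit, but not on $n$ or the wiring. In particular, $\lambda_n\le\mu$.}

\emph{(b) Let $\mu<\Lambda$. There is a $c_0>0$ such that, for almost every orbit, with high probability}
\begin{equation}
\|\Phi_n(t,0)\|\ge e^{\mu t}\quad\text{at }t=c_0\ln n.\label{lower}
\end{equation}

Thus $\Lambda$ is exactly the threshold for bounds that are uniform in size. If $\Lambda<0$, almost all large networks damp every transverse perturbation, with a common rate and prefactor. If $\Lambda>0$, almost all of them amplify some perturbation by a positive power of $n$.

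For optoelectronic oscillators with only one-way links, Eq.~\eqref{MR} gives $R_\ell=g_{o(\ell)}$, and one linear equation per group remains:
\begin{equation}
C_m=g_m\Big[Q+\sum_{m'}V_{mm'}\,\hat b_mC_{m'}\hat b_m^\dagger\Big]g_m^\dagger .\label{oneway}
\end{equation}
Here $(\hat b_m\xi)(t)=a_m(t)\mathbf{FG}\xi(t-\tau)$, and $V_{mm'}$ is the sum of $w_\ell^2$ over the links from $m'$ to $m$. The sums of the weights therefore set the synchronous motion, while the sums of their squares set its stability. We draw four consequences for Eqs.~\eqref{model1} and \eqref{model2}.

(i) For one-way links, at fixed synchronous state and self-feedback, $\Lambda$ is nondecreasing and convex in the variables $\ln V_{mm'}$. Splitting a link into weaker ones never raises $\Lambda$. For a given number and total weight of links between two groups, equal weights are optimal.

(ii) For one-way links and $\phi_0=\pi/4$, we have $\Lambda<0$ for every delay and every synchronous state \emph{if and only if}
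\begin{equation}
h\beta_m\alpha_m<1\ \text{ for all }m\quad\text{and}\quad\rho(\mathbf J)<1,\label{crit}
\end{equation}
where $\rho$ is the spectral radius and
\begin{equation}
J_{mm'}=\Big(\frac{h\beta_m}{1-h\beta_m\alpha_m}\Big)^2V_{mm'}.\label{J}
\end{equation}
Under this condition the stability is also nonlinear. With high probability, the synchronization manifold exponentially attracts every solution that starts within a fixed distance of it, and that distance is independent of $n$.

(iii) For one-way or two-way links, let $\lambda_0$ be the largest exponent of Eq.~\eqref{var} with all $B_\ell=0$. If $\lambda_0<0$, then $\Lambda<0$ whenever the same total weights are spread over sufficiently weak links. The number of links needed does not depend on $n$.

(iv) For one-way links with at most $d$ inputs per node,
\begin{equation}
\Lambda\ge\lambda_\parallel-\frac{\ln d}{2\tau},\label{necessary}
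\end{equation}
where $\lambda_\parallel$ is the largest exponent within the synchronization manifold. Hence $\Lambda<0$ requires $d>e^{2\lambda_\parallel\tau}$. This is a counterpart, for several groups and any delay, of the long-delay relation between chaos and the eigenvalue gap \cite{Englert,Heil}.

To apply these results to the experiment, recall that each node there received total weight $0.2$ from its own group, through self-feedback, and $0.8$ from the other group \cite{Williams}. The measured gains were $\beta_A=7.6$ and $\beta_B=3.3$, and the fitted ones were $7.66$ and $3.28$. The transverse exponent computed there, and found to be negative, is our $\lambda_0$. Given that numerical finding, (iii) extends the observed state to sparse networks of unlimited size with no intra-group links.

Statement (ii) gives a design that needs no numerical input. Remove the self-feedback, and give each node 6 one-way inputs from its own group and 24 from the other, all of weight $1/30$. The totals are again $0.2$ and $0.8$, so the synchronous equations are exactly those of the experiment. For $\beta_A\le7.7$ and $\beta_B\le3.3$ we have $(h\beta_A)^2<55$ and $(h\beta_B)^2<10.1$. Entry by entry,
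\begin{equation}
30\,\mathbf J\binom31\le\begin{pmatrix}11&44\\8.08&2.02\end{pmatrix}\binom31\le27\binom31 ,
\end{equation}
and so $\rho(\mathbf J)\le0.9$. In almost all large networks of this type, every synchronous motion is therefore transversally stable, including the chaotic one reported in Ref.~\cite{Williams}. We also prove that these networks admit no simultaneous block diagonalization with blocks of bounded size.

More generally, if $\alpha_m=0$ and each node has $d$ one-way inputs of weight $1/d$, row $m$ of $\mathbf J$ sums to $(h\beta_m)^2/d$. Then $d>\max_m(h\beta_m)^2$ suffices for any arrangement of any number of groups.

In conclusion, the stability of group synchrony in a large random network is governed by equations that involve only its template. This takes size-independent stability analysis from the special coupling structures of Refs.~\cite{SO,Dahms,Williams} to networks on which block methods fail.

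Equations like \eqref{MR} and \eqref{MC} are familiar from the dynamic cavity method \cite{NB,TD,MP}. Two-time equations for Lyapunov exponents go back to the mean-field theory of neural networks \cite{SCS}, and a variance matrix like $\mathbf J$ marks the onset of chaos there when several cell types are present \cite{Aljadeff}. Those theories take $n\to\infty$ at fixed time, so they do not exclude a few unstable modes, and one such mode would destroy synchrony. Our contribution is the proof that $\Lambda$ controls every transverse mode of a finite sparse network, for all time and along chaotic orbits, and that it is sharp. The proof rests on the strong convergence theorem of Bordenave and Collins \cite{BC} and on Haagerup's inequality \cite{Haagerup}. Such tools have been combined before to study the mixing of random walks \cite{BL}.

Two questions remain. We give no estimate of how large $n$ must be. We also do not prove that $\lambda_n\to\Lambda$, since at fixed $n$ the growth in Eq.~\eqref{lower} could be a long transient. Even for a single constant matrix on a random regular directed graph, the corresponding lower bound is recent \cite{HH,BZ}.

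\onecolumngrid
\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

We first identify $\Lambda$ with the Lyapunov exponent of an infinite network without cycles. We then compare finite networks with the infinite one to prove the theorem, and finally derive statements (i)--(iv). The letter $c$ denotes positive constants that do not depend on $n$, the wiring, the orbit or time.

Let $\Gamma$ be the free group with one generator for each pair of links, so that $\bar\ell=\ell^{-1}$. Let $|\gamma|$ be the length of a reduced word $\gamma\in\Gamma$. For finite $n$, put $(P_\ell\xi)_i=\xi_{\sigma_\ell(i)}$, and let $P_\gamma$ be the product of these matrices spelled by $\gamma$. For $n=\infty$, let $i$ run over $\Gamma$, and let $P_\gamma$ be left translation on square-summable functions. We use two known results about finite sums $p=\sum_\gamma p_\gamma P_\gamma$ with scalar coefficients.

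\emph{Strong convergence} \cite{BC}. For fixed coefficients, the norm of $p$ on the zero-sum vectors of $\mathbb C^n$ converges in probability to its norm for $n=\infty$.

\emph{Haagerup's inequality} \cite{Haagerup}. If $p_\gamma=0$ unless $|\gamma|=k$, the norm of $p$ for $n=\infty$ is at most $(k+1)(\sum_\gamma|p_\gamma|^2)^{1/2}$.

The squared norm of a matrix of operators is at most the sum of the squared norms of its entries. Haagerup's inequality therefore also holds for matrix coefficients, with the Frobenius norm $\|p_\gamma\|_F$ in place of $|p_\gamma|$.

\medskip
\emph{Expansion in words.} Equation~\eqref{var} has the form
\[
\dot\xi(t)=\sum_j[D_j(t)\otimes P_j]\,\xi(t-\tau_j),
\]
where the $D_j$ are $r\times r$ matrices, $r=Mq$, and each $P_j$ is the identity or some $P_\ell$. Put $\kappa=\sum_j\sup\|D_j\|$. Gronwall's inequality gives $\|\Phi_n(t,s)\|\le e^{\kappa(t-s)}$.

Let $X_n(t,s)$ be the solution that vanishes for $t<s$ and equals the identity at $t=s$. Norms of $X_n$ and $\Phi_n$ are taken on the transverse subspace for finite $n$, and on the whole space for $n=\infty$. The $j$th term of the Picard series for $X_n$ contains words of length at most $j$, and the norms of its coefficients sum to at most $[\kappa(t-s)]^j/j!$. Hence, for $0\le s\le t$,
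\begin{equation}
X_n(t,s)=\sum_\gamma X_\gamma(t,s)\otimes P_\gamma,\qquad
\sum_\gamma\|X_\gamma\|\le e^{\kappa t},\qquad
\sum_{|\gamma|>k}\|X_\gamma\|\le\sum_{j>k}\frac{(\kappa t)^j}{j!}\le e^{3\kappa t-k}.\label{words}
\end{equation}
The matrices $X_\gamma$ do not depend on $n$ or the wiring. Define $Y(t,s)=(\sum_\gamma\|X_\gamma(t,s)\|_F^2)^{1/2}$. For every integer $k\ge0$,
\begin{equation}
r^{-1/2}\,Y(t,s)\le\|X_\infty(t,s)\|\le(k+1)^{3/2}\,Y(t,s)+e^{3\kappa t-k}.\label{RD}
\end{equation}
For the left inequality, apply $X_\infty$ to the $r$ basis vectors with $i$ equal to the identity of $\Gamma$, and add the squared norms. For the right one, use Haagerup's inequality at each length up to $k$, then the Cauchy--Schwarz inequality, and bound the rest by Eq.~\eqref{words}.

Impulses and general initial histories give the same growth. For $t\ge3\tau$ and $n\le\infty$,
\begin{align}
\|X_n(t',s)\|&\le c\,\|\Phi_n(t,3\tau)\|\qquad(t-\tau\le t'\le t,\ \ 0\le s\le2\tau),\label{XPhi}\\
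\|\Phi_n(t,0)\|&\le c\max_{t-\tau\le t'\le t}\int_0^{2\tau}\|X_n(t',s)\|\,ds.\label{PhiX}
\end{align}
The first holds because the history of $X_n(\cdot,s)$ at time $3\tau$ is continuous and has norm at most $e^{3\kappa\tau}$. For the second, let $\xi$ have an initial history of unit norm, and let $\chi(t)$ be $0$ for $t\le0$, $t/\tau$ on $[0,\tau]$ and $1$ afterwards. Then $\chi\xi$ has zero initial history and solves the same equation with the forcing
\[
f(t)=\dot\chi(t)\xi(t)+\sum_j[\chi(t)-\chi(t-\tau_j)]\,[D_j(t)\otimes P_j]\,\xi(t-\tau_j).
\]
This forcing is bounded by $c$, vanishes outside $[0,2\tau]$, and is transverse if $\xi$ is. Thus $\xi(t')=\int_0^{2\tau}X_n(t',s)f(s)\,ds$ for $t'\ge2\tau$, which gives Eq.~\eqref{PhiX}.

\medskip
\emph{Derivation of the master stability equations.} The network with $n=\infty$ has no cycles, because a walk that never backtracks spells a nontrivial reduced word. Right translations preserve the network and map any node to any other node of its group.

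Take a node $v$ of group $m=o(\ell)$, and cut the connection through which it sends along $\ell$ and receives along $\bar\ell$. In the tree that now contains $v$, let $R_\ell$ be the response of $v$ to forcing at $v$. Let $\zeta_\ell$ be the motion of $v$ when all nodes of this tree are forced, with forcing $f_v$ at $v$.

Each remaining input $\ell'\ne\bar\ell$ of $v$ comes from the root of a subtree of the same kind, and that subtree feels $v$ only through the term $b_{\bar\ell'}\zeta_\ell$ at its root. By linearity, the root moves as $\zeta_{\ell'}+R_{\ell'}b_{\bar\ell'}\zeta_\ell$, where $\zeta_{\ell'}$ is its motion with the connection to $v$ cut. Therefore
\begin{equation}
\zeta_\ell=g_m\Big[f_v+\sum_{\ell'\to m,\ \ell'\ne\bar\ell}b_{\ell'}\big(\zeta_{\ell'}+R_{\ell'}b_{\bar\ell'}\zeta_\ell\big)\Big].
\end{equation}
Forcing only $v$ gives Eq.~\eqref{MR}. For general forcing it follows that $\zeta_\ell=R_\ell[f_v+\sum b_{\ell'}\zeta_{\ell'}]$.

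Now force all nodes with independent unit white noise during $[0,2\tau]$. The terms in the last bracket depend on disjoint sets of nodes, so they are independent, and the covariance of $\zeta_\ell$ obeys Eq.~\eqref{MC}. Without the cut, the same argument gives $R_m$ and $C_m$. Locally bounded solutions of these Volterra equations are unique by Gronwall's inequality. Computing the variance from the impulse response instead, we find
\begin{equation}
S(t)=\int_0^{2\tau}Y(t,s)^2\,ds\qquad(t\ge2\tau).\label{SY}
\end{equation}

By Kingman's subadditive ergodic theorem, $t^{-1}\ln\|\Phi_\infty(t,0)\|$ converges almost surely to a constant $\lambda_\infty\in[-\infty,\kappa]$. By stationarity, $\Phi_\infty(t,3\tau)$ has the same growth rate. Equations~\eqref{RD}, \eqref{XPhi} and \eqref{SY} give $S(t)\le c\|\Phi_\infty(t,3\tau)\|^2$, so $\Lambda\le\lambda_\infty$.

Conversely, take any $\nu>0$ and put $k=\lceil(3\kappa+\nu)t\rceil$. Equations~\eqref{RD}, \eqref{PhiX} and \eqref{SY} give
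\begin{equation}
\|\Phi_\infty(t,0)\|\le c\,(k+1)^{3/2}\max_{t-\tau\le t'\le t}S(t')^{1/2}+c\,e^{-\nu t}.\label{PhiS}
\end{equation}
Hence $\lambda_\infty\le\max(\Lambda,-\nu)$. Since $\nu$ is arbitrary, $\Lambda=\lambda_\infty$ for almost every orbit.

\medskip
\emph{Proof of part (a).} Fix $T\ge3\tau$ and $\delta>0$. We claim that, with high probability,
\begin{equation}
\|X_n(t,s)\|\le r\|X_\infty(t,s)\|+\delta\qquad(0\le s\le t\le T),\label{compare}
\end{equation}
simultaneously for all coefficient functions with the bound $\kappa$.

Put $\delta'=\delta/(5r)$, and choose $k$ with $e^{3\kappa T-k}\le\delta'$. Truncate Eq.~\eqref{words} at length $k$. Each of the $r^2$ entries then lies in the set of sums $\sum_{|\gamma|\le k}p_\gamma P_\gamma$ with $\sum|p_\gamma|\le e^{\kappa T}$. This set is compact, so it has a finite $\delta'$-net for the distance $\sum|p_\gamma-p'_\gamma|$. That distance dominates the operator distance for every $n$. By strong convergence, with high probability the norm of every net point is within $\delta'$ of its limit. Each entry of $X_n$ therefore has norm at most $\|X_\infty\|+5\delta'$. The norm of $X_n$ is at most $r$ times that of its largest entry, which proves Eq.~\eqref{compare}.

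Equation~\eqref{compare} also covers all time shifts of the coefficients. On the same event, Eqs.~\eqref{XPhi} and \eqref{PhiX} thus give, for every orbit and every $t_0\ge0$,
\begin{equation}
\|\Phi_n(t_0+T,t_0)\|\le\psi(t_0):=c_1\big(\|\Phi_\infty(t_0+T,t_0+3\tau)\|+\delta\big),\label{block}
\end{equation}
with $c_1$ independent of $T$ and $\delta$.

Choose $\mu'$ with $\Lambda<\mu'<\mu$, and set $\delta=e^{\mu'T}$. As $T\to\infty$, the quantity $T^{-1}\ln\psi(0)$ stays bounded and tends almost surely to $\mu'$. We can therefore fix $T$ so that its average over orbits is less than $\mu$. This choice does not involve $n$.

For $t\ge T$ and $t_0\in[0,T)$, the interval $[0,t]$ contains $j_*=\lfloor t/T\rfloor-1$ consecutive intervals of length $T$ starting at $t_0$. The rest has total length less than $2T$. Apply Eq.~\eqref{block} to each interval, take logarithms and average over $t_0$:
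\begin{equation}
\ln\|\Phi_n(t,0)\|\le2\kappa T+\frac1T\int_0^{j_*T}\ln\psi(t_0)\,dt_0 .
\end{equation}
The right side depends on neither $n$ nor the wiring. By Birkhoff's ergodic theorem, for almost every orbit it is at most $\mu t$ plus a constant. This proves Eq.~\eqref{upper}.

\medskip
\emph{Proof of part (b).} Choose $\mu'$ with $\mu<\mu'<\Lambda$. Put $\nu=|\mu'|+1$, $t=c_0\ln n+3\tau$ and $k=\lceil(3\kappa+\nu)t\rceil$. The left side of Eq.~\eqref{PhiS} is $e^{\Lambda t+o(t)}$. For almost every orbit and all large $n$, there are therefore times $t'\in[t-\tau,t]$ and $s\in[0,2\tau]$ with $Y(t',s)\ge e^{\mu't}$.

Let $W$ be the number of words of length at most $k$, which grows at most exponentially in $k$. Take $c_0$ so small that $W=O(n^{1/3})$ and $(\kappa+|\mu'|)c_0<1/2$. Let $\mathbf e_1$ be the first basis vector of $\mathbb C^n$, and reveal the vectors $P_\gamma\mathbf e_1$ in order of increasing $|\gamma|\le k$. Until a repetition occurs, each step draws uniformly from at least $n-W$ indices, of which at most $W$ have been seen. The vectors are thus all distinct, except with probability at most $W^2/(n-W)\to0$.

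On this event, apply the truncated sum in Eq.~\eqref{words} to the $r$ basis vectors with $i=1$. The squared norms of the images add up to $\sum_{|\gamma|\le k}\|X_\gamma\|_F^2$. Restoring the tail, one of the images has norm at least $r^{-1/2}e^{\mu't}-2e^{-\nu t}$. Subtracting the group mean makes that basis vector transverse, does not increase its norm, and changes its image by at most $n^{-1/2}e^{\kappa t}$. Both errors are $o(e^{\mu't})$.

Hence $\|X_n(t',s)\|\ge c\,e^{\mu't}$. By Eq.~\eqref{XPhi}, $\|\Phi_n(t,3\tau)\|\ge e^{\mu(t-3\tau)}$ for large $n$. Moving the time origin by $3\tau$ preserves the measure on orbits and gives Eq.~\eqref{lower}.

\medskip
\emph{Proof of (i).} For one-way links, one of $b_\ell$ and $b_{\bar\ell}$ vanishes. The sum in Eq.~\eqref{MR} is then zero. If $w_\ell>0$, the term excluded from Eq.~\eqref{MC} is also zero, so $C_\ell=C_{o(\ell)}$. This gives Eq.~\eqref{oneway}.

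At a given time its iteration terminates, because each factor $\hat b_m$ adds a delay $\tau$. Each term is a monomial in the $V_{mm'}$ times a positive semidefinite kernel. Thus $S(t)$ is a polynomial in the $V_{mm'}$ with nonnegative coefficients. Its logarithm is nondecreasing and convex in the $\ln V_{mm'}$, and both properties pass to the upper limit in Eq.~\eqref{Lambda}.

\medskip
\emph{Proof of (ii).} The transfer function of the filter is
\[
H(z)=\mathbf G(z-\mathbf E)^{-1}\mathbf F=\frac{\omega_Lz}{(z+\omega_L)(z+\omega_H)} .
\]
It satisfies $|H(i\omega)|\le h$, and $H(i\omega_0)=h$ at $\omega_0=\sqrt{\omega_L\omega_H}$.

Assume Eq.~\eqref{crit}. For $0<\eta<\omega_H$, put $h_\eta=e^{\eta\tau}\sup_\omega|H(i\omega-\eta)|$. Since $h_\eta\to h$ as $\eta\to0$, we can fix $\eta$ so that Eq.~\eqref{crit} still holds with $h_\eta$ in place of $h$. Call the resulting matrix $\mathbf J_\eta$. We allow arbitrary continuous coefficients with $|a_m(t)|\le\beta_m$.

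Apply a unit impulse at time $s$ to a node $v_0$ of the infinite network. The links are one-way and there are no cycles. Hence no link into $v_0$ carries a signal, and every other responding node $v$ is driven by exactly one responding node $v'$, through some link $\ell\to m$. Write $y_v=\mathbf G\xi_v$ and $\|y\|_\eta^2=\int_s^\infty e^{2\eta(t-s)}y(t)^2dt$. Plancherel's theorem gives
\[
\|y_v\|_\eta\le h_\eta\beta_m\big(\alpha_m\|y_v\|_\eta+w_\ell\|y_{v'}\|_\eta\big).
\]
By causality this also holds with the integrals cut off at any finite time. Solving the inequality and removing the cutoff, and treating $v_0$ in the same way, we obtain
\begin{equation}
\|y_{v_0}\|_\eta\le c,\qquad
\|y_v\|_\eta\le\frac{h_\eta\beta_m w_\ell}{1-h_\eta\beta_m\alpha_m}\,\|y_{v'}\|_\eta .\label{gain}
\end{equation}

Every node of group $o(\ell)$ sends exactly one link of type $\ell$. Form the vector whose $m$th entry is the sum of $\|y_v\|_\eta^2$ over the nodes of group $m$ at distance $k$ from $v_0$. By Eq.~\eqref{gain}, it is at most $\mathbf J_\eta$ times the vector for distance $k-1$. Its entries are therefore at most $c\,\theta^{2k}$ for some $0<\theta<1$.

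The eigenvalues of $\mathbf E$ are $-\omega_L$ and $-\omega_H$, so the filter equation gives
\[
|\xi_v(t)|\le c\,e^{-\eta(t-s)}\big(\|y_v\|_\eta+\|y_{v'}\|_\eta\big),\qquad|\xi_{v_0}(t)|\le c\,e^{-\eta(t-s)} .
\]
It follows that $\sum_{|\gamma|=k}\|X_\gamma(t,s)\|_F^2\le c\,\theta^{2k}e^{-2\eta(t-s)}$. Summing Haagerup's inequality over $k$ gives
\begin{equation}
\|X_\infty(t,s)\|\le c\,e^{-\eta(t-s)},\label{uniform}
\end{equation}
uniformly in the $a_m$. In particular, $\Lambda\le-\eta$ for every synchronous state.

For the nonlinear statement, combine Eqs.~\eqref{PhiX}, \eqref{compare} and \eqref{uniform}, with $T$ large and $\delta$ small. With high probability, $\|\Phi_n(t+T,t)\|\le1/4$ for all $t$ and all admissible $a_m$. Take any solution of Eqs.~\eqref{model1} and \eqref{model2}. Let $\xi$ and $\delta x$ be the deviations of $\mathbf u$ and $x$ from their group means, and expand $\cos^2$ about the group mean of $x$. Permutations preserve means, so $\xi$ obeys Eq.~\eqref{var}, with that mean in place of $x_s$ in Eq.~\eqref{slope}, plus a transverse remainder.

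The Taylor remainder at node $i$ is at most $\beta_m\min(2|\delta x_i|,\delta x_i^2)$, and $\sum_i\delta x_i^4\le(\sum_i\delta x_i^2)^2$. If $\Delta(t)$ is the norm of the history of $\xi$, the remainder is thus at most $c\min(\Delta,\Delta^2)$. The linear bound limits the growth of $\Delta$ over a time $T$ to a factor $e^{cT}$. The quadratic bound and variation of constants then give
\[
\Delta(t+T)\le\tfrac14\Delta(t)+c_T\Delta(t)^2,
\]
with $c_T$ independent of $n$. If $\Delta(0)\le1/(4c_T)$, then $\Delta$ at least halves in each successive interval of length $T$.

For necessity, take $\tau=2\pi/\omega_0$ and the synchronous fixed point $\mathbf u_s^{(m)}=(0,-\beta_m/2)^T$, at which $a_m=\beta_m$. Suppose that $\Lambda<0$. By Eq.~\eqref{XPhi}, the response of the infinite network to the impulse $\mathbf F$ at a node $v_0$ decays exponentially. Its Laplace transforms $\hat y_v(z)$ are therefore defined for $\operatorname{Re}z\ge0$ and square-summable over $v$. They satisfy
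\begin{equation}
\big[1-\alpha_m\beta_mH(z)e^{-z\tau}\big]\,\hat y_v(z)=
\begin{cases}H(z),&v=v_0,\\ \beta_mw_\ell H(z)e^{-z\tau}\,\hat y_{v'}(z),&v\text{ downstream of }v_0.\end{cases}\label{laplace}
\end{equation}
Since $v_0$ can lie in any group, the first line shows that no bracket vanishes in $\operatorname{Re}z\ge0$. Taking $z=i\omega_0$ excludes $h\alpha_m\beta_m=1$.

If $h\alpha_m\beta_m>1$, the curve $\alpha_m\beta_mH(i\omega)e^{-i\omega\tau}$ crosses the ray $(1,\infty)$ at $\omega=\omega_0$. Its phase decreases strictly on each half-line of $\omega$, so all crossings have the same direction. The curve then winds around $1$, and the argument principle gives a zero with $\operatorname{Re}z>0$, a contradiction. Hence $h\alpha_m\beta_m<1$ for all $m$.

Finally, put $z=i\omega_0$ in Eq.~\eqref{laplace}. For $v_0$ in group $m_0$, we find $\hat y_{v_0}\ne0$ and
\[
\sum_v|\hat y_v|^2=|\hat y_{v_0}|^2\sum_{k\ge0}\sum_m(\mathbf J^k)_{mm_0}.
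\]
This is finite for every $m_0$ only if $\rho(\mathbf J)<1$.

\medskip
\emph{Proof of (iii).} Let $\Phi^0$ be the propagator of the infinite network with all $B_\ell=0$. By Eqs.~\eqref{XPhi} and \eqref{PhiX}, which also hold for a single node, its exponent is $\lambda_0<0$. As in part (a), we can fix $T$ and $\delta$ so that $\ln(\|\Phi^0(T,0)\|+\delta)$ has a negative average over orbits.

All links have the same delay, so together they form one operator acting on $\xi(t-\tau)$. By Haagerup's inequality with $k=1$, its norm is at most $2\omega_L(\max_m\beta_m)(\sum_\ell w_\ell^2)^{1/2}$. At fixed total weights, this tends to zero with $\max_\ell w_\ell$, while the synchronous state is unchanged. For weak enough links, Gronwall's inequality gives $\|\Phi_\infty(T,0)\|\le\|\Phi^0(T,0)\|+\delta$ on every orbit. By Kingman's theorem, $\Lambda T$ is at most the average of $\ln\|\Phi_\infty(T,0)\|$, which is negative.

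\medskip
\emph{Proof of (iv).} On perturbations parallel to the synchronization manifold, every $P_\gamma$ acts as the identity, so the impulse response is $\sum_\gamma X_\gamma$. Each link adds a delay $\tau$. Thus $X_\gamma(t,s)$ vanishes unless $\gamma$ is a directed path in the template of length at most $t/\tau$. There are at most $M(1+t/\tau)d^{t/\tau}$ such paths, and the Cauchy--Schwarz inequality gives
\[
\Big\|\sum_\gamma X_\gamma(t,s)\Big\|^2\le M(1+t/\tau)\,d^{t/\tau}\,Y(t,s)^2 .
\]
Equation~\eqref{PhiX} holds for parallel perturbations with the same proof. Together with Eq.~\eqref{SY}, it yields Eq.~\eqref{necessary}.

\medskip
\emph{Absence of small blocks.} Let $K_{AA}$, $K_{AB}$ and $K_{BA}$ be blocks of the coupling matrix of the network with 30 inputs per node. Suppose that the coupling matrix and the two group projectors can be block diagonalized together, with blocks of size at most $k$. The matrices $Z_j=K_{AA}^{\,j}K_{AB}K_{BA}$ lie in the algebra that they generate. The Amitsur--Levitzki theorem \cite{AmLev} states that the alternating sum over all orderings of a product of $2k$ matrices of size at most $k$ vanishes. Hence
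\begin{equation}
\sum_\pi\operatorname{sgn}(\pi)\,Z_{\pi(1)}\cdots Z_{\pi(2k)}=0,\label{standard}
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,2k\}$.

The links are one-way, so every word in these products is reduced, and its sequence of link types determines $\pi$. Different products therefore involve disjoint sets of words, and the sum is nonzero for $n=\infty$. By strong convergence, Eq.~\eqref{standard} fails with high probability for each fixed $k$. The size of the largest block thus tends to infinity in probability.

\end{document}
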